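\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\tw}{\widetilde{\omega}}
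\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\AH}{AH}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\length}{length}

\title[The Artin invariant of a supersingular reduction]{On the Artin invariant of the supersingular reduction of $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any $K3$ surface over a $p$-adic field with good supersingular reduction, we give a formula for the Artin invariant of the reduction. It involves only the $p$-adic \'etale cohomology lattice and the position of the Hodge--Tate line, and it holds for every $p$ and arbitrary ramification. For $K3$ surfaces with complex multiplication it becomes a dimension count in the transcendental lattice. This extends a theorem of Ito, who assumed complex multiplication, an order maximal at $p$, and a discriminant prime to $p$. The proof locates the Picard lattice of the reduction inside a Banach--Colmez space by means of Artin--Hasse series.
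\end{abstract}

\maketitle

\section{Introduction}

Let $\K$ be a complete discretely valued field of characteristic $0$ with perfect residue field of characteristic $p$. Let $C$ be its completed algebraic closure, with valuation ring $\OO_C$, maximal ideal $\m$ and residue field $k$. We normalize $v(p)=1$ and $|p|=p^{-1}$. Let $X$ be a $K3$ surface over $\K$ which is the generic fiber of a proper smooth algebraic space $\X$ over $\OO_\K$. Throughout, we assume that the $K3$ surface $\X_k$ is \textit{supersingular}, that is, it has Picard number $22$. Then $\disc\Pic(\X_k)=-p^{2\sigma}$ with $1\le\sigma\le10$, and $\sigma$ is the \textit{Artin invariant} \cite{Artin}.

Ito computed $\sigma$ when $X$ has complex multiplication ($CM$) by an order which is maximal at $p$, and the discriminant of its geometric Picard lattice is prime to $p$ \cite[Theorem 1.2]{Ito}. He showed that his formula can fail for other $CM$ surfaces, and left their case open \cite[Section 9]{Ito}. We compute $\sigma$ for every $X$, with or without $CM$.

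The cup product $(\ ,\ )$ makes
\[
H:=H^2_{\et}(X_C,\Z_p(1))
\]
a unimodular $\Z_p$-lattice. We put $H_\Q:=H[1/p]$ and $q(h):=(h,h)/2$. A submodule of $H_\Q$ is \textit{even} if $q$ maps it into $\Z_p$; for instance, $H$ is even. For $S\subset H_\Q$ we put $S^\vee:=\{h\in H_\Q\mid (h,S)\subset\Z_p\}$. The summand $H^2(X,\OO_X)\otimes_\K C(1)$ of the Hodge--Tate decomposition of $H\otimes C$ is an isotropic line, which we call the \textit{Hodge--Tate line}. To a generator $\omega$ of it we attach the finitely generated $\Z_p$-modules
\[
L:=\{\,h\in H_\Q\mid |(h,\omega)|\le1\,\}^\vee\ \subset\
L^+:=\{\,h\in H_\Q\mid |(h,\omega)|<1\,\}^\vee .
\]
They are the smallest submodules of $H_\Q$ with $\omega\in L\otimes\OO_C$ and $\omega\in L^+\otimes\m$.

Let $A:=W(\OO_C^\flat)$ be Fontaine's ring, with Frobenius $\varphi$ and surjection $\theta\colon A\to\OO_C$, and let $\xi$ generate $\ker\theta$. We choose $\tw\in L\otimes A$ with $\theta(\tw)=\omega$, and define elements of $C$ by
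\[
\gamma_0:=\theta\Big(\frac{q(\tw)}{\xi}\Big),\qquad
\gamma_n:=\frac{\theta\big((\tw,\varphi^n\tw)\big)}{\theta(\varphi^n\xi)}\quad(n\in\Z,\ n\ne0).
\]
Our main result is the following.

\begin{thm}\label{main}
\begin{enumerate}
\item The maximum of $|\gamma_n|$ over $n\in\Z$ exists and does not depend on $\tw$. Up to $\OO_C^\times$, there is exactly one generator $\omega$ for which it is equal to $1$.
\item For this generator there is a least integer $\nu$ with $|\gamma_\nu|=1$, and the Artin invariant of $\X_k$ is
\[
\sigma=\length_{\Z_p}\big((H+L^+)/(H+L)\big)-\nu .
\]
\end{enumerate}
\end{thm}

The modules $L$, $L^+$ and the integer $\nu$ depend only on the quadratic space $H_\Q$ and the Hodge--Tate line. So the first term describes how $\sigma$ varies among surfaces with the same rational cohomology. When the following test modulo $p$ applies, no period ring is needed.

\begin{cor}\label{explicit}
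Let $h_1,\dots,h_{22}$ be a basis of $H$, and let $\sum h_i\otimes x_i$ generate the Hodge--Tate line, with $\max|x_i|=1$. Put $c_n:=\sum_{i,j}(h_i,h_j)x_ix_j^{p^n}$ for $n\ge1$. If $v(c_n)<1$ for some $n$, then $\sigma$ is the largest $n$ at which
\[
\frac{1-v(c_n)}{p^n+1}
\]
attains its maximum.
\end{cor}

We now turn to the setting of \cite{Ito}. Consider a complex projective $K3$ surface with transcendental lattice $T$ which has $CM$ by a $CM$ field $E$. This means that $E=\mathrm{End}_{\mathrm{Hdg}}(T)\otimes\Q$ and $\dim_E T\otimes\Q=1$. We embed $E$ in $\mathbb{C}$ by its action on $H^{2,0}$, and denote by $F$ its maximal totally real subfield. Suppose that $X$ comes from a model over a number field $K\subset\mathbb{C}$ containing $E$, and that $\K$ is a completion of $K$. Let $\p$ and $\q$ be the induced places of $E$ and $F$, with residue fields $k(\p)$ and $k(\q)$. By \cite[Theorem 1.1]{Ito}, a good reduction is supersingular exactly when $\q$ does not split in $E$. The direct summand
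\[
V:=(T\otimes\Q)\otimes_EE_\p
\]
of $H_\Q$ is a line over $E_\p$. Let $\Lambda$ be the largest even $\OO_{E_\p}$-lattice in $V$.

\begin{thm}\label{CM}
In the $CM$ case we have
\[
\sigma=[k(\q):\F_p]-\dim_{\F_p}I,
\]
where $I=0$ if $\Lambda$ is unimodular, and otherwise $I$ is the image of $(T\otimes\Z_p)\cap\p^{-1}\Lambda$ in $\p^{-1}\Lambda/\Lambda$.
\end{thm}

Thus $\sigma\le[k(\q):\F_p]$ always holds. If $\mathrm{End}_{\mathrm{Hdg}}(T)$ is maximal at $p$, then $(T\otimes\Z_p)\cap V\subset\Lambda$, and we obtain Ito's value $[k(\q):\F_p]$ with no condition on the discriminant, also when $\q$ ramifies in $E$. For other orders the correction term can be as large as $[k(\q):\F_p]-1$; see Example \ref{all values}.

\begin{rem}
Earlier cases of Ito's theorem are due to Shimada \cite{Shimada} and Jang; see the introduction of \cite{Ito}. Yamagishi recently proved an analogue for cubic fourfolds under the same two hypotheses \cite{Yamagishi}. For Picard number $20$ we have $F=\Q$, so Theorem \ref{CM} gives $\sigma=1$ at every place of good supersingular reduction. As in \cite{Ito}, the existence of $\X$ is assumed here.
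\end{rem}

\begin{rem}
For Shimura varieties of Hodge type and $p\ge5$, Andreatta proved an inequality between the Ekedahl--Oort stratum of the reduction of a point and the Deligne--Lusztig stratum of its Hodge--Tate period modulo $\m$ \cite[Theorem 1.1]{Andreatta}. Theorem \ref{main} is an exact statement of this kind for supersingular $K3$ surfaces. It uses more than the period modulo $\m$; see Example \ref{threshold}. A different formula, in terms of the equation of a $K3$ hypersurface in characteristic $p$, was found by Takamatsu and Yoshikawa \cite{TY}.
\end{rem}

Like Ito, we pass from \'etale to crystalline cohomology through the work of Bhatt, Morrow and Scholze \cite{BMS}. His hypotheses split $H$ into characters, whose Breuil--Kisin modules are known. In general there is no such splitting. We place both $H$ and $N:=\Pic(\X_k)\otimes\Z_p$ in the space of sections of one vector bundle on the Fargues--Fontaine curve. The identity component of this space is a perfectoid disc, and we prove that
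\[
N=N[1/p]\cap(H+D)
\]
for a subdisc $D$ whose radius does not depend on the lattice $H$ (Theorem \ref{Picard}). Theorem \ref{main} then follows from an index computation.

Section \ref{rings} contains preliminaries on period rings, and Section \ref{BKF} the input from integral $p$-adic Hodge theory. The disc is studied in Section \ref{disc}, and the lattice $N$ is determined in Section \ref{lattice}. Theorems \ref{main} and \ref{CM} are proved in Sections \ref{proof main} and \ref{proof CM}. Section \ref{examples} gives examples.

\section{Period rings and Artin--Hasse series}\label{rings}

In this section, we fix notation and express the exponential map of $p$-adic Hodge theory by a convergent power series.

We use series $G=\sum a_\alpha x^\alpha$ over $C$, with $\alpha\in\Z[1/p]_{\ge0}$, converging on an open disc of radius $\rho_0$. This means that, for $\rho<\rho_0$, only finitely many $|a_\alpha|\rho^\alpha$ exceed any given positive number. The Gauss norm $|G|_\rho:=\max|a_\alpha|\rho^\alpha$ is multiplicative, and it is a continuous piecewise monomial function of $\rho$. If $G\neq0$ and $G(0)=0$, it is strictly increasing and tends to $0$ with $\rho$. All radii chosen below lie in $|C^\times|=p^\Q$. We put $\varpi:=\zeta_p-1$.

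\begin{lem}\label{log}
Suppose that $G(0)=1$ and $|G-1|_\rho<1$ for all $\rho<\rho_0$. Then $|G-1|_\rho$ is less than, equal to, or greater than $|\varpi|$ according as $|\log G|_\rho$ is.
\end{lem}

\begin{proof}
The two norms agree as long as $|G-1|_\rho<|\varpi|$, which holds for small $\rho$. Unless $G=1$, both are continuous and strictly increasing.
\end{proof}

Let $R:=\OO_C^\flat$, with maximal ideal $\m_R$. For $b\in R$ we put $b^\sharp:=\theta([b])$ and $|b|:=|b^\sharp|$. We fix $p^\flat\in R$ with $(p^\flat)^\sharp=p$ and $\epsilon=(1,\zeta_p,\zeta_{p^2},\dots)\in R$, and put
\[
\psi:=\varphi^{-1},\qquad\mu:=[\epsilon]-1,\qquad\xi:=\mu/\psi(\mu),\qquad t:=\log[\epsilon].
\]
(The numbers $|\gamma_n|$ do not depend on the choice of $\xi$.) The following facts are standard; see \cite{Fontaine}, \cite{FF}. The element $t/\mu$ is a unit of $B^+_\cris$, the element $\varphi(\xi)/p$ is a unit of $A_\cris$, and $v(\theta(\varphi^n\xi))=\min(1,p^n)$ for $n\ne0$. An element $x\in A$ with $\theta(\varphi^nx)=0$ for all $n\ge0$ is divisible by $\mu$. With $B_e:=B_\cris^{\varphi=1}$, the sequence
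\begin{equation}\label{fundamental}
0\to\Q_p\to B_e\to B_\dR/B^+_\dR\to0
\end{equation}
is exact. Every element $u$ of
\[
\UU:=B_e\cap t^{-1}B^+_\dR=(t^{-1}B^+_\cris)^{\varphi=1}
\]
is equal to $t^{-1}\log[\eta]$ for a unique $\eta\in1+\m_R$.

We put $\ee(u):=\eta^\sharp\in1+\m$. For $x\in t^{-1}B_\dR^+$ we put $\res(x):=\theta(\xi x)$. Then $\log\ee(u)=\varpi\res(u)$. The subgroup
\[
\UU_0:=\{\,u\in\UU\mid |\ee(u)-1|<|\varpi|\,\}
\]
satisfies $\UU_0\cap\Q_p=\Z_p$.

Let $W:=W(k)$, let $\I:=\bigcup_{b\in\m_R}[b]A$, and let $\overline B:=(A/\I)[1/p]$, a ring introduced in \cite{FF}. The ring $A/\I$ has no $p$-torsion, and all $\varphi^n(\xi)$ are units in $\overline B$. Discarding finitely many terms of a Teichm\"uller expansion shows that
\begin{equation}\label{kernel}
\ker(\overline B\to W[1/p])\subset A/\I .
\end{equation}
An element of $A_\cris$ has the form $\sum_{i\ge0}a_i[p^\flat]^i/i!$, with $a_i\in A$ tending to $0$. Sending it to $a_0\in A/[p^\flat]$ gives a $\varphi$-equivariant ring homomorphism $B^+_\cris\to\overline B$. Since $[p^\flat]^{j}$ is divisible by $j!$ in $A_\cris$, the same expansion shows that
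\begin{equation}\label{contract}
p^{-n}\varphi^n(x)\to0\qquad\text{for every }x\in\ker(B^+_\cris\to\overline B).
\end{equation}

For $w\in\mu^{-1}A$, the series $\exp\big(\sum_{n\ge0}p^{-n}\varphi^n(\mu w)z^{p^n}\big)$ lies in $A[[z]]$ by Dwork's lemma. Its image under $\theta$ is
\[
\AH_w(z):=\exp\Big(\varpi\sum_{n\ge0}\res(\varphi^nw)z^{p^n}\Big)\in\OO_C[[z]].
\]
We have $\AH_{\psi w}(z)=\AH_w(z^p)$ and $\AH_{[b]w}(z)=\AH_w(b^\sharp z)$. In particular, for $w\in\mu^{-1}\I$, Lemma \ref{log} applies to $\AH_w$ with some $\rho_0>1$. Part (3) of the next lemma is modeled on Dwork's splitting function \cite{Dwork}.

\begin{lem}\label{AH}
\begin{enumerate}
\item For $w\in\mu^{-1}\I$, the equation $y-\psi y=w$ has a solution $y\in\mu^{-1}A$. For every solution,
\[
y_\infty:=\lim_{n\to\infty}\varphi^ny=y+\sum_{n\ge1}\varphi^nw
\]
converges in $t^{-1}B^+_\cris$ and belongs to $\UU$.
\item Let $u\in\UU$ and $y\in\mu^{-1}A$. If $\mu u$ and $\mu y$ have the same image in $\overline B$, then $y-\psi y\in\mu^{-1}\I$ and $y_\infty=u$.
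\item In the situation of $(1)$, we have $\ee(y_\infty)=\AH_w(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In terms of $x=\mu y$, the operator $1-\psi$ is $x\mapsto x-\xi\psi(x)$. It is surjective modulo $p$, because monic polynomials over $R$ have roots. Hence it is surjective on $A$. The convergence follows from \eqref{contract} applied to $tw$.

(2) The image $x$ of $\mu u$ in $\overline B$ satisfies $x=\xi\psi(x)$, which gives the first claim. For the second, apply \eqref{contract} to $t(u-y)$.

(3) Let $Y$ be the group of all $y$ as in (1), for varying $w$. The homomorphism $\delta(y):=\ee(y_\infty)/\AH_{y-\psi y}(1)$ on $Y$ is trivial on $\mu^{-1}\I$. The quotient $Y/\mu^{-1}\I$ is the set of solutions of $x=\xi\psi(x)$ in $A/\I$. Every solution in $\overline B$ maps to $0$ in $W[1/p]$, so this quotient is a $\Q_p$-vector space by \eqref{kernel}. It is therefore enough to prove $\delta(y)^p=1$ for all $y$.

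We compute in the Banach algebra $B^+_\dR/\xi^2$. Let $g\in1+\I$ be the value at $z=1$ of the above series in $A[[z]]$. Thus $\theta(g)=\AH_w(1)$ and $\log g=\sum_{n\ge0}p^{-n}\varphi^n(\mu w)$. We have $y_\infty=\psi y+\sum_{n\ge0}\varphi^nw$ and $\varphi^n(t/\mu)=1-p^nt/2$ in this algebra. Hence
\[
ty_\infty-\log g=t\Big(\theta(\psi y)-\frac12\sum_{n\ge0}\theta(\varphi^n(\mu w))\Big)\in p^{-1}t\,\OO_C,
\]
because $\theta(\psi y)\in\varpi^{-1}\OO_C$. Applying $\theta$, we find $\log\delta(y)=0$, so $\delta(y)=\ee(\alpha)$ with $\alpha\in\Q_p$. Write $ty_\infty=\log[\eta]$. Then $[\eta\epsilon^{-\alpha}]g^{-1}\in1+\xi A$. Its logarithm $ty_\infty-\alpha t-\log g$ lies in $\xi\OO_C=\varpi^{-1}t\,\OO_C$. Thus $\alpha\in p^{-1}\Z_p$, as required.
\end{proof}

We apply $\res$, $\theta$ and Lemma \ref{AH} to vectors coordinatewise.

\section{The Breuil--Kisin--Fargues module of $\X$}\label{BKF}

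In this section, we write elements of the Picard lattice and of its dual in the form $y_\infty$.

The special fiber of $\X$ is a scheme with torsion-free crystalline cohomology, so \cite{BMS} applies to the formal completion of $\X$; compare \cite[Section 6]{Ito}. We identify $\Z_p(1)$ with $\Z_p$ by $\epsilon$, and put
\[
M:=\mu^{-1}H^2_{A_{\mathrm{inf}}}(\X_{\OO_C})\subset H\otimes\mathrm{Frac}(A).
\]
Frobenius acts on the right-hand side through the second factor. By \cite[Theorems 14.3, 14.5, 14.6 and Proposition 13.21]{BMS}, we have the following.
\begin{itemize}
\item $M$ is a finite free $A$-module with $M[1/\mu]=H\otimes A[1/\mu]$. We have $\varphi(M)\subset\varphi(\xi)^{-1}M$ and $\varphi(M)[1/\varphi(\xi)]=M[1/\varphi(\xi)]$.
\item $M_W:=M\otimes_AW$ is $H^2_\cris(\X_k/W)$, with $\varphi$ the crystalline Frobenius divided by $p$. There is a $\varphi$-equivariant isomorphism $M\otimes B^+_\cris\simeq M_W\otimes B^+_\cris$.
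\item $\Xi:=M\otimes B^+_\dR$ is equal to $D_\dR(H_\Q)\otimes_\K B^+_\dR$ inside $H\otimes B_\dR$.
\end{itemize}
Both $\Xi$ and $\Xi_0:=H\otimes B^+_\dR$ are self-dual for the pairing extended from $H$. Since the Hodge numbers are $1,20,1$, we have $\xi\Xi_0\subset\Xi\subset\xi^{-1}\Xi_0$, the intersection $\Xi\cap\Xi_0$ has colength one in each lattice, and $\res(\Xi)$ is the Hodge--Tate line.

By the first property, $\varphi^n(M)$ spans $\Xi$ over $B_\dR^+$ for $n\ge0$, and spans $\Xi_0$ for $n<0$. The criterion for divisibility by $\mu$, applied in a basis of $M$, gives
\begin{equation}\label{M}
M=\{\,y\in H\otimes A[1/\mu]\mid\varphi^ny\in\Xi\text{ for all }n\ge0\,\}.
\end{equation}
(This description underlies Fargues's classification of such modules; see \cite[Section 4.3]{BMS}.) The dual of $M$ has the same description, so $M$ is self-dual. We also obtain $M\subset H\otimes\mu^{-1}A$ and $\xi\psi(M)\subset M$.

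By \cite[Corollary 1.6]{Ogus}, $N:=\Pic(\X_k)\otimes\Z_p$ is equal to $M_W^{\varphi=1}$. It has rank $22$. Hence $N_\Q:=N[1/p]$ is identified with $(M\otimes B^+_\cris)^{\varphi=1}$ by the projection to $M_W[1/p]$, and
\[
M\otimes B^+_\cris=N_\Q\otimes B^+_\cris,\qquad N_\Q\subset H\otimes\UU,\qquad N_\Q\otimes B_e=H\otimes B_e .
\]
We give $N_\Q$ the $\Q_p$-valued pairing induced from $H$, and write $N^\vee$ for the dual lattice in $N_\Q$. By crystalline Poincar\'e duality, $N\otimes W$ has colength $\sigma$ in $M_W$. As $M_W$ is self-dual for our pairing as well,
\begin{equation}\label{index}
[N^\vee:N]=p^{2\sigma}>1 .
\end{equation}

\begin{lem}\label{lift}
Put $M_\infty:=\sum_{i\ge0}\psi^i(M)\subset H\otimes\mu^{-1}A$. Every $\ell\in N^\vee$ is equal to $y_\infty$ for some $y\in M_\infty$ with $y-\psi y\in H\otimes\mu^{-1}\I$. If $\ell\in N$, we may take $y-\psi y\in\I M_\infty$.
\end{lem}

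\begin{proof}
We first recall an argument from \cite{Ogus}. The lattice $\sum_{i\ge0}\psi^i(M_W)$ lies in $N^\vee\otimes W$, and $\psi$ maps it into itself, hence onto itself. Its dual is therefore spanned by $\varphi$-fixed vectors. This dual lies in $M_W$, hence in $N\otimes W$. Thus
\[
\sum_{i\ge0}\psi^i(M_W)=N^\vee\otimes W .
\]
By \eqref{kernel}, there is $y\in M_\infty$ with the same image as $\ell$ in $M\otimes\overline B$. Lemma \ref{AH} (2) gives the first assertion.

If $\ell\in N$, we may take $y\in M$. Then $y-\psi y$ lies in $M+\psi(M)$ and vanishes in $(M+\psi(M))\otimes\overline B=M\otimes\overline B$. So it suffices to show that $M+\psi(M)$ is free. By \eqref{index} and the displayed equality, $\psi(M_W)\not\subset M_W$. Hence some $m\in\xi\psi(M)$ is part of a basis of $M$. The image of $\xi\psi(M)\subset\xi\Xi_0$ in $\Xi/\xi\Xi$ lies in a line, so $\xi\psi(M)\subset Am+\xi M$. Therefore $M+\psi(M)=M+A\xi^{-1}m$, which is free.
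\end{proof}

\section{The perfectoid disc associated with the Hodge--Tate line}\label{disc}

In this section, we construct two lattices $P\subset P^+$ in $N_\Q$ and compute their index. The module $M$ is not used.

Let $\omega$ be any generator of the Hodge--Tate line. The finite-dimensional $\Q_p$-subspace $(H_\Q,\omega)$ of $C$ has a basis $\omega_i$ which is orthogonal for $|\cdot|$ and satisfies $|p|<|\omega_i|\le1$. Write $\omega=\sum e_i\otimes\omega_i$ with $e_i\in H_\Q$. Then the $e_i$ form a basis of $L$, and $L^+$ is obtained by dividing by $p$ those $e_i$ for which $|\omega_i|=1$. This justifies the description of $L$ and $L^+$ in the introduction. We put $V:=L[1/p]$; in the $CM$ case this will agree with the earlier notation.

For $s=s_0+s_1$ with $s_0\in\Xi_0$ and $s_1\in\Xi$, we define $\lambda(s),\lambda'(s)\in C$ by
\[
\res(s)=\lambda(s)\,\omega,\qquad\lambda'(s)=(\theta(s_0),\omega).
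\]
Since $\Xi$ is self-dual, $s_0$ lies in $\Xi$ exactly when $(\theta(s_0),\omega)=0$. So $\lambda'$ is well defined, and the kernels of $\lambda$ and $\lambda'$ on $\Xi_0+\Xi$ are $\Xi_0$ and $\Xi$. As $q(s_0)$ and $q(s_1)$ lie in $B^+_\dR$, we have $q(s)\in t^{-1}B_\dR^+$ and
\begin{equation}\label{residue}
\res q(s)=\lambda(s)\lambda'(s),\qquad
\res\,(s,s')=\lambda(s)\lambda'(s')+\lambda'(s)\lambda(s').
\end{equation}
We put
\[
\bS:=(H\otimes B_e)\cap(\Xi_0+\Xi)=\{\,s\in H\otimes\UU\mid\res(s)\in C\omega\,\},\qquad\DD:=\bS\cap(V\otimes\UU).
\]
Then $q(\bS)\subset\UU$. From \eqref{fundamental} we get $\lambda(\DD)=C$ and exact sequences
\begin{equation}\label{two}
0\to H_\Q\to\bS\xrightarrow{\ \lambda\ }C\to0,\qquad
0\to N_\Q\to\bS\xrightarrow{\ \lambda'\ }C\to0 .
\end{equation}
In particular $\lambda'$ is nonzero on $\DD$, which has infinite dimension over $\Q_p$.

\begin{prop}\label{perfectoid}
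There is a bijection $x\colon\DD\to\m_R$ which turns addition into a one-dimensional formal group law, and which has the following properties.
\begin{enumerate}
\item The functions $\lambda$, $\lambda'$, $\ee(q(\cdot))$ and $\ee((s,\cdot))$, for $s\in\bS$, are given on $\DD$ by series as in Section \ref{rings}, converging on the open unit disc. Here $x^\alpha$ is evaluated as $(x^\alpha)^\sharp$. Lemma \ref{log} applies to the last two.
\item Let $D_\rho:=\{|x|<\rho\}$ and $D^+_\rho:=\{|x|\le\rho\}$, which are $\Z_p$-submodules of $\DD$. Then
\[
\lambda(D_\rho)=\{c\in C\mid|c|<|\lambda|_\rho\},\qquad\lambda(D^+_\rho)=\{c\in C\mid|c|\le|\lambda|_\rho\},
\]
and the same holds for $\lambda'$.
\end{enumerate}
\end{prop}

\begin{proof}
The group $\DD$ is the space of sections of a bundle $\mathcal{F}\supset V\otimes\mathcal{O}$ of degree one on the Fargues--Fontaine curve, obtained by allowing a simple pole at $\infty$ in the direction $\omega$. It is generically generated by sections. It has no nonzero map to $\mathcal{O}$, since no nonzero linear form on $V$ kills $\omega$. By the classification of vector bundles \cite[Th\'eor\`eme 8.2.10]{FF}, $\mathcal{F}\simeq\mathcal{O}(1/\dim V)$. The functor of sections of this bundle, on perfectoid spaces over $C$, is the universal cover of a one-dimensional formal group of height $\dim V$, and it is represented by the perfectoid open unit disc; see \cite[Section 3.1]{SW} and \cite[Propositions II.2.2 and II.2.5]{FS}. For $\mathcal{O}(\infty)$ it is the universal cover of $\widehat{\mathbb{G}}_m$, and $\ee$ is the projection to $\widehat{\mathbb{G}}_m$. The maps $\lambda,\lambda'$ are linear forms on the fiber of $\mathcal{F}$ at $\infty$, while $q$ and $(s,\cdot)$ are a quadratic and a linear map $\mathcal{F}\to\mathcal{O}(\infty)$. They induce maps of functors, which proves (1).

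Let $G\ne0$ be a series with $G(0)=0$, and let $|c|\le|G|_\rho$. Then $G-c$ is not a unit on the closed disc of radius $\rho$, since its reduction for the Gauss norm is not constant. So $G$ takes the value $c$ at a point of this disc defined over a complete algebraically closed extension $C'$ of $C$. The kernels in \eqref{two} do not change when $C$ is replaced by $C'$. Hence a $C'$-point at which $\lambda$ or $\lambda'$ has a value in $C$ is a $C$-point. This proves (2) for closed discs, and the open case follows by taking unions.
\end{proof}

The next lemma is a form of Fargues's relation between the Hodge--Tate period of a one-dimensional formal group and the valuations of its torsion points \cite{Fargues}.

\begin{lem}\label{duality}
If $|\lambda|_\rho=1$, then $H_\Q\cap D_\rho=L$ and $H_\Q\cap D^+_\rho=L^+$. If $|\lambda'|_\rho=1$, then the duals in $N_\Q$ of $N_\Q\cap D_\rho$ and $N_\Q\cap D^+_\rho$ are defined by $|\lambda|\le1$ and $|\lambda|<1$, respectively.
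\end{lem}

\begin{proof}
For $h\in H_\Q$, the series $G:=\ee((h,\cdot))$ has logarithm $\varpi(h,\omega)\lambda$ by \eqref{residue}. If $|(h,\omega)|<1$, Lemma \ref{log} gives $(h,D^+_\rho)\subset\UU_0$, so $h$ pairs integrally with $H_\Q\cap D^+_\rho$. If $|(h,\omega)|\ge1$, then $|G-1|_\rho\ge|\varpi|$. As in the preceding proof, $G(s)=\zeta_p$ at some $C'$-point $s$ of the closed disc. There $\lambda(s)=0$, so $s\in H_\Q\cap D^+_\rho$, and $(h,s)\notin\Z_p$. Thus $(H_\Q\cap D^+_\rho)^\vee$ is defined by $|(h,\omega)|<1$. The same argument for all smaller radii shows that $(H_\Q\cap D_\rho)^\vee$ is defined by $|(h,\omega)|\le1$. Taking duals gives the first assertion. The second is proved in the same way, exchanging the two sequences \eqref{two}.
\end{proof}

The product $|\lambda|_\rho|\lambda'|_\rho$ does not depend on $\omega$. It increases strictly from $0$ to $\infty$, since $\lambda(\DD)=C$. So it is equal to $1$ at a unique radius $r$. We call $\omega$ \textit{normalized} if
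\[
|\lambda|_r=|\lambda'|_r=1 .
\]
A normalized generator exists and is unique up to $\OO_C^\times$. Until the end of Section \ref{lattice}, $\omega$ is normalized. We put $D:=D_r$, $D^+:=D^+_r$, and
\begin{align*}
P&:=N_\Q\cap(H+D),& H^{\circ\circ}&:=\{h\in H\mid|\lambda'(h)|<1\}=(H+L^+)^\vee,\\
P^+&:=N_\Q\cap(H+D^+),& H^{\circ}&:=\{h\in H\mid|\lambda'(h)|\le1\}=(H+L)^\vee .
\end{align*}
For $s\in\bS$ let $\|s\|:=\max(|\lambda(s)|,|\lambda'(s)|)$. By \eqref{residue} and Lemma \ref{log},
\begin{equation}\label{small}
q(D)\subset\UU_0,\qquad(s,D)\subset\UU_0\ \text{ if }\|s\|\le1,\qquad(s,D^+)\subset\UU_0\ \text{ if }\|s\|<1 .
\end{equation}
In particular, $L$ is even and $(L,L^+)\subset\Z_p$. We denote by $a$, $a'$, $a''$ the lengths of
\[
L^+/L,\qquad(N_\Q\cap D^+)/(N_\Q\cap D),\qquad(H+L^+)/(H+L).
\]

\begin{prop}\label{P}
We have $(P^+)^\vee=P$ and $[P^+:P]=p^{2a''+a'-a}$.
\end{prop}

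\begin{proof}
Let $\ell=h+s\in P$ and $\ell'=h'+s'\in P^+$, with $h,h'\in H$, $s\in D$ and $s'\in D^+$. Then $\|\ell\|<1$ and $\|h'\|\le1$. By \eqref{small},
\[
(\ell,\ell')=(\ell,s')+(s,h')+(h,h')\in\UU_0\cap\Q_p=\Z_p .
\]
Conversely, let $\ell\in(P^+)^\vee$. It pairs integrally with $N_\Q\cap D^+$, so $|\lambda(\ell)|<1$ by Lemma \ref{duality}. Hence $\ell=h+s$ with $h\in H_\Q$ and $s\in D$. For $h'\in H^\circ$, there is $s'\in D^+$ with $\lambda'(h'+s')=0$, so that $\ell':=h'+s'\in P^+$. The same identity now gives $(h,h')\in\Z_p$. Thus $h\in H+L$ and $\ell\in P$.

Let $Z:=\{(h,s)\in H\times D\mid\lambda'(h+s)=0\}$, and define $Z^+$ likewise with $D^+$. Addition maps $Z$ and $Z^+$ onto $P$ and $P^+$, with kernels $H\cap L$ and $H\cap L^+$. The first projection maps them onto $H^{\circ\circ}$ and $H^\circ$, with kernels $N_\Q\cap D$ and $N_\Q\cap D^+$. Therefore
\[
[P^+:P]\,p^{a-a''}=[Z^+:Z]=p^{a''}p^{a'}.\qedhere
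\]
\end{proof}

\section{The Picard lattice of the reduction}\label{lattice}

In this section, we compare the lattices of the last two sections.

\begin{thm}\label{Picard}
We have $N=N_\Q\cap(H+D)$ and $N^\vee=N_\Q\cap(H+D^+)$.
\end{thm}

\begin{lem}\label{membership}
Let $y\in H\otimes\mu^{-1}A$ be such that $w:=y-\psi y$ lies in both $M_\infty$ and $H\otimes\mu^{-1}\I$. If $|\lambda(\varphi^nw)|\le1$ for all $n\ge0$, then $y_\infty\in H+D^+$. If all these inequalities are strict, then $y_\infty\in H+D$.
\end{lem}

\begin{proof}
All $\varphi^nw$ lie in $\Xi_0+\Xi$, and $\psi y\in\Xi_0$. So $y_\infty\in\bS$ and $\lambda(y_\infty)=\sum_{n\ge0}\lambda(\varphi^nw)$, where the terms tend to $0$. In the first case we can therefore write $y_\infty=h_0+s$ with $h_0\in H_\Q$ and $s\in D^+$. For $h\in H$ we have
\begin{equation}\label{logAH}
\log\AH_{(w,h)}(z)=\varpi\,(h,\omega)\sum_{n\ge0}\lambda(\varphi^nw)z^{p^n}.
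\end{equation}
If $h\in H^{\circ\circ}$, the Gauss norm of this series at radius $1$ is less than $|\varpi|$. By Lemma \ref{log} and Lemma \ref{AH} (3), $(y_\infty,h)\in\UU_0$. Also $(s,h)\in\UU_0$ by \eqref{small}. Hence $h_0\in(H^{\circ\circ})^\vee=H+L^+$, and $y_\infty\in H+D^+$. In the second case, replace $D^+,H^{\circ\circ},L^+$ by $D,H^\circ,L$.
\end{proof}

The following estimate is the key step. If it failed, $\X_k$ would have too many line bundles.

\begin{prop}\label{key}
We have $|\lambda(\varphi^nm)|\le1$ for all $m\in M_\infty$ and $n\ge0$.
\end{prop}

\begin{proof}
Since $\lambda$ vanishes on $\psi^i(M)$ for $i>0$, we may assume $m\in M$. By \eqref{logAH} with $m$ in place of $w$, the power series $\Gamma(z):=\sum_{n\ge0}\lambda(\varphi^nm)z^{p^n}$ converges on the open unit disc. Suppose that one of its coefficients is not in $\OO_C$. Then $|\Gamma|_\rho=1$ for some $\rho<1$.

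For each $b\in R$ with $|b|\le\rho$, choose a solution $y$ of $y-\psi y=[b]m$ and put $s_b:=y_\infty$. Let $S$ be the group generated by $H$ and all the $s_b$. We claim that
\[
S=H+D^+ .
\]
The inclusion $\subset$ follows from Lemma \ref{membership}. We have $\lambda(s_b)=\Gamma(b^\sharp)$, so $\lambda(S)=\OO_C$. It remains to show that $S\cap H_\Q$, which lies between $H$ and $H+L^+$, is equal to $H+L^+$. Let $h\in H\setminus H^{\circ\circ}$. By \eqref{logAH} and Lemma \ref{log}, we have $|\AH_{(m,h)}-1|_\rho\ge|\varpi|$. So there is $b$ with $|b|\le\rho$ and
\[
\ee((s_b,h))=\AH_{(m,h)}(b^\sharp)=\zeta_p .
\]
Taking logarithms gives $\Gamma(b^\sharp)=0$. Thus $s_b\in S\cap H_\Q$ and $(s_b,h)\notin\Z_p$. This shows $(S\cap H_\Q)^\vee\subset H^{\circ\circ}$, and the claim follows.

Now let $\ell\in P^+$. By the claim,
\[
\ell=y+\sum_{n\ge1}\varphi^nw\qquad\text{with }y\in H\otimes\mu^{-1}A,\quad w\in\I M .
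\]
Since $\varphi(M\otimes A_\cris)\subset p^{-1}M\otimes A_\cris$, the series converges in $M\otimes B^+_\cris$, and its sum maps to $0$ in $M_W[1/p]$. As $\ell\in M\otimes B^+_\cris$, we get $y\in M\otimes B^+_\cris$. So $\varphi^ny\in\Xi$ for all $n\ge0$, and $y\in M$ by \eqref{M}. Hence the image of $\ell$ in $M_W[1/p]$ lies in $M_W$, that is, $\ell\in N$.

We have shown $P^+\subset N$. Proposition \ref{P} gives $N^\vee\subset P\subset N$, contrary to \eqref{index}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Picard}}]
By Proposition \ref{key}, we have $|\lambda(\varphi^nw)|\le1$ for $w\in M_\infty$, and $|\lambda(\varphi^nw)|<1$ for $w\in\I M_\infty$. So Lemmas \ref{lift} and \ref{membership} give $N^\vee\subset P^+$ and $N\subset P$. The opposite inclusions follow by taking duals, using Proposition \ref{P}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof main}

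By \eqref{index}, Proposition \ref{P} and Theorem \ref{Picard},
\begin{equation}\label{sigma}
\sigma=a''+\frac{a'-a}{2}.
\end{equation}
In this section, we read off the normalization of $\omega$ and the difference $a'-a$ from the numbers $\gamma_n$.

Let $\omega$ be any generator again, and let $\rho$ be the radius with $|\lambda|_\rho=1$. After rescaling the coordinate, we have $D^+_\rho/D_\rho\simeq k$. The reductions of $\lambda$ and $\lambda'$ for the norm $|\cdot|_\rho$, defined up to scalars, are additive elements of $k[x^{1/p^\infty}]$. We write them as
\[
\overline\lambda=\sum_{i=i_0}^{i_1}\alpha_ix^{p^i},\qquad
\overline{\lambda'}=\sum_{j=j_0}^{j_1}\alpha'_jx^{p^j},
\]
where the first and last coefficients are nonzero.

\begin{prop}\label{expansion}
For every lift $\tw$, we have $\max_n|\gamma_n|=|\lambda'|_\rho$, and the least $n$ attaining this maximum is $j_0-i_0$.
\end{prop}

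\begin{proof}
The module $L$ is finitely generated and lies in $D_\rho$. So $\kappa:=\max_{h\in L}|(h,\omega)|$ is less than $|\lambda'|_\rho$. Choose $J\ge0$ such that $\kappa':=\kappa\,p^{p^{-J}}<|\lambda'|_\rho$. By their definition, the $\gamma_n$ are bounded, and $|\gamma_n|\le\kappa'$ for $n<-J$.

Let $z\in\m$. Choose $b\in\m_R$ with $(b^{p^{-J}})^\sharp=z$, and $s\in D_\rho$ with $\lambda(s)=b^\sharp=z^{p^J}$. Put $w:=[b]\tw/\xi\in L\otimes\mu^{-1}\I$, and choose $y\in L\otimes\mu^{-1}A$ with $y-\psi y=w$. For $n\ne0$ we have $\varphi^nw\in\Xi_0$. Hence $\res(y_\infty)=b^\sharp\omega$, and $y_\infty-s\in H_\Q$. Let $h\in L^\vee$, so that $|(h,\omega)|\le1$. Lemma \ref{AH} (3) gives
\[
\ee((y_\infty,h))=\exp\big(\varpi b^\sharp(h,\omega)\big).
\]
So $(y_\infty,h)\in\UU_0$, and also $(s,h)\in\UU_0$ by Lemma \ref{log}. Thus $y_\infty-s\in L$. After changing $y$ by an element of $L$, we have
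\[
s=y_\infty=\psi^{J+1}y+\sum_{n\ge-J}\varphi^nw .
\]
We apply $\lambda'$. For $n\ne0$ we have $\lambda'(\varphi^nw)=\gamma_nz^{p^{n+J}}$ by definition. This also holds for $n=0$, by \eqref{residue} applied to $\tw/\xi$. Finally $\theta(\psi^{J+1}y)\in(\zeta_{p^{J+1}}-1)^{-1}L\otimes\OO_C$. We obtain
\begin{equation}\label{approx}
\Big|\lambda'(s)-\sum_{n\ge-J}\gamma_nz^{p^{n+J}}\Big|\le\kappa' .
\end{equation}

Write $|x(s)|=\tau\rho$. As $|z|$ tends to $1$, so does $\tau$. For $\tau<1$ close to $1$, each of $\lambda$ and $\lambda'$ has a single dominant term at radius $\tau\rho$, and
\[
|z|^{p^J}=|\lambda(s)|=\tau^{p^{i_0}},\qquad|\lambda'(s)|=|\lambda'|_\rho\,\tau^{p^{j_0}}.
\]
So the power series in \eqref{approx} has absolute value $|\lambda'|_\rho|z|^{p^{J+j_0-i_0}}$ whenever $|z|$ is close to $1$. This determines its Gauss norms at radii close to $1$. It follows that $|\gamma_n|\le|\lambda'|_\rho$ for all $n$, with equality for $n=j_0-i_0$ and for no smaller $n$.
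\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
By Proposition \ref{expansion}, $\max|\gamma_n|=1$ holds exactly when $\omega$ is normalized. This proves (1). In this case $\rho=r$ and $\nu=j_0-i_0$. Since $\lambda(D)=\lambda'(D)=\m$, the kernels of $\overline\lambda$ and $\overline{\lambda'}$ on $k$ are $L^+/L$ and $(N_\Q\cap D^+)/(N_\Q\cap D)$. Thus $a=i_1-i_0$ and $a'=j_1-j_0$.

Write $\ee(q(\cdot))=1+\varpi G$. By \eqref{residue} and Lemma \ref{log}, $|G|_r=1$. We reduce the identity $\lambda\lambda'=\varpi^{-1}\log(1+\varpi G)$, using $\varpi^{p-1}/p\equiv-1\pmod\m$, and get
\[
\overline\lambda\cdot\overline{\lambda'}=\overline G-\overline G^{\,p}\qquad\text{in }k[x^{1/p^\infty}].
\]
Group the monomials according to the orbit of their exponent under multiplication by $p^\Z$. On the right, no orbit of positive exponents can contribute exactly one monomial. On the left, the orbit of $p^i+p^j$ determines $|i-j|$ and is determined by it. If $j_1-i_0\ne i_1-j_0$, the largest value of $|i-j|$ is attained by exactly one pair $(i,j)$, which is a contradiction. Hence $j_1-i_0=i_1-j_0$, that is,
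\begin{equation}\label{a'}
a'=a-2\nu .
\end{equation}
Now \eqref{sigma} gives $\sigma=a''-\nu$, which is (2).
\end{proof}

\begin{lem}\label{even}
Let $\omega$ be any generator, and let $\Lambda'\subset H_\Q$ be an even finitely generated module containing $L^+$, with basis $h_i$. Write $\omega=\beta\sum h_i\otimes x_i$ with $\max|x_i|=1$, and put $c_n:=\sum_{i,j}(h_i,h_j)x_ix_j^{p^n}$. Then $v(\beta)>0$ and $v(\gamma_0)>0$. For $n\ge1$, the three numbers
\[
v(\gamma_n),\qquad v(\gamma_{-n}),\qquad(p^n+1)v(\beta)+v(c_n)-1
\]
are all positive (possibly infinite), all zero, or all negative. In particular, $\nu<0$ if $\omega$ is normalized.
\end{lem}

\begin{proof}
We have $v(\beta)>0$ because $\omega\in L^+\otimes\m$. Choose $\beta^\flat,x_i^\flat\in R$ lifting $\beta,x_i$. They define $p$-power roots, and hence $c_n$ for $n<0$. We have $\tw=[\beta^\flat]\tw_1+\xi y$ with $\tw_1:=\sum h_i\otimes[x_i^\flat]$ and $y\in\Lambda'\otimes A$. As $\Lambda'$ is even and $\omega$ is isotropic, $q(\tw_1)\in\xi A$. Therefore
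\[
\gamma_0\in\m,\qquad\gamma_n-\frac{\beta^{1+p^n}c_n}{\theta(\varphi^n\xi)}\in\m\quad(n\ne0).
\]
The lemma follows, since $c_{-n}^{p^n}\equiv c_n\pmod p$ for $n\ge1$, and $v(\theta(\varphi^n\xi))=\min(1,p^n)$ for $n\neq0$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{explicit}}]
Choose $\beta$ with $v(\beta)=\max_n(1-v(c_n))/(p^n+1)>0$, and put $\omega:=\beta\sum h_i\otimes x_i$. Then $L^+\subset H$. By Lemma \ref{even} with $\Lambda'=H$, we have $\max|\gamma_n|=1$, and $-\nu$ is the largest $n$ attaining the maximum which defines $v(\beta)$. Theorem \ref{main} gives $\sigma=-\nu$.
\end{proof}

\section{Proof of Theorem \ref{CM}}\label{proof CM}

In this section, $X$ has $CM$, the generator $\omega$ is normalized, and $V=(T\otimes\Q)\otimes_EE_\p$. We put $f:=[k(\q):\F_p]$ and $d:=[k(\p):\F_p]$. Thus $d=2f$ if $\q$ is inert, and $d=f$ if $\q$ is ramified. The adjoint of $\alpha\in E$ is its complex conjugate $\overline\alpha$. As $\overline\p=\p$, we have $H_\Q=V\oplus V^\perp$. We let $E_\p$ act by zero on $V^\perp$.

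By Rizov's main theorem of complex multiplication (\cite{Rizov}; see \cite[Theorem 2.1]{Ito}), the Galois group acts on $T\otimes\mathbb{A}_f$ through the finite id\`eles of $E$. Moreover, the Artin symbol of $u\in\OO_\K^\times$ acts by $\eta\,\overline y/y$, where $y=\mathrm{Nm}_{\K/E_\p}(u)$ is placed at $\p$ and $\eta\in E^\times$. By good reduction, inertia acts trivially away from $p$, so $\eta=1$. Hence inertia acts on $V^\perp$ through a finite quotient, and the Hodge--Tate line lies in $V\otimes C$. Since $E_\p$ commutes with the Galois action, it preserves this line, and it preserves $\Xi$ and $N_\Q=\Xi\cap(H\otimes B_e)$. So there is an embedding $\iota\colon E_\p\to C$ with
\[
\alpha\omega=\iota(\alpha)\omega,\qquad(\alpha h,\omega)=\iota(\overline\alpha)(h,\omega)\qquad(\alpha\in E_\p,\ h\in H_\Q).
\]
It follows that $L$ and $L^+$ are $\OO_{E_\p}$-lattices in $V$, and that $L^+$ is $L$ or $\p^{-1}L$. Thus $a\in\{0,d\}$.

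\begin{lem}\label{cases}
If $\q$ is ramified, then $(a,\nu)=(f,0)$. If $\q$ is inert, then $(a,\nu)$ is $(2f,f)$ or $(0,-f)$.
\end{lem}

\begin{proof}
By \eqref{two}, $V^\perp$ lies in $N_\Q$ and is killed by $\lambda$. So $\lambda(N_\Q)$ is a vector space of dimension at most one over $\iota(E_\p)$. By Lemma \ref{duality}, $a'$ is the $\F_p$-dimension of the image of $\lambda(N_\Q)\cap\OO_C$ in $k$. Hence $0\le a'\le d$, and $|2\nu|\le d$ by \eqref{a'}.

Let $\zeta\in E_\p$ be a root of unity of order $p^d-1$. In both cases $\overline\zeta=\zeta^{p^f}$. The module $L\otimes A$ is the direct sum of the eigenspaces of $\zeta$, so we may choose $\tw$ to be an eigenvector. Its eigenvalue $\zeta_0\in A$ has order $p^d-1$, and $\varphi^n\tw$ has eigenvalue $\zeta_0^{p^n}$. By adjointness, $(\tw,\varphi^n\tw)=0$ unless $\zeta_0=\zeta_0^{p^{n+f}}$. Therefore $\nu\equiv f\pmod d$.

If $d=2f$, we get $\nu=\pm f$, and \eqref{a'} determines $a$. If $d=f$, we get $\nu=0$. Then $a\ge a''=\sigma>0$, so $a=f$.
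\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{CM}}]
Suppose first that $a=d$. Then $\nu\ge0$, so $L^+=\p^{-1}L$ is not even by Lemma \ref{even}. Since $L$ is even, $L=\Lambda$. Since $(L,L^+)\subset\Z_p$, the lattice $\Lambda$ is not unimodular. We have $H\cap V=(T\otimes\Z_p)\cap V$, because $T$ is primitive. Hence $a''=d-\dim I$. By Lemma \ref{cases},
\[
\sigma=d-\dim I-\nu=f-\dim I .
\]

Suppose now that $a=0$. Then $\sigma=-\nu=f$, and it remains to prove that $\Lambda$ is unimodular. Assume that it is not. Then $\Lambda\subset\p\Lambda^*$, where $\Lambda^*$ is the dual lattice in $V$. Let $e$ be the ramification index of $E_\p/\Q_p$. Choose a $\Z_p$-basis $h_j$ of $\Lambda$ by lifting bases of the quotients $\p^i\Lambda/\p^{i+1}\Lambda$ for $0\le i<e$, and let $i(j)$ be the index to which $h_j$ belongs. The dual basis vector $h_j^*$ pairs $\p^{i(j)+1}\Lambda$ into $p\Z_p$. Thus
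\[
h_j\in\p^{i(j)+1}\Lambda^*,\qquad h_j^*\in\p^{e-i(j)-1}\Lambda^* .
\]
As $L^+=L\subset\Lambda$, Lemma \ref{even} applies with $\Lambda'=\Lambda$. In its notation, put $\omega_1:=\sum h_j\otimes x_j$, so that $x_j=(h_j^*,\omega_1)$. The elements of $(\p^i\Lambda^*,\omega_1)$ have valuation at least $i/e$. Hence $x_j\,(h_j,\omega_1)\in p\OO_C$ for every $j$, and
\[
c_n=\sum_jx_j^{p^n}(h_j,\omega_1)\in p\OO_C\qquad(n\ge1).
\]
By Lemma \ref{even}, all $\gamma_n$ lie in $\m$. This contradicts the normalization of $\omega$.
\end{proof}

\section{Examples}\label{examples}

\begin{exm}
The last example of \cite[Section 9]{Ito} is the Kummer surface of a product of elliptic curves with $CM$ by the maximal orders of $\Q(\sqrt{-5})$ and $\Q(\sqrt{-15})$, at $p=5$. There $[k(\q):\F_5]=2$, while $\sigma=1$. The lattice $T\otimes\Z_5$ is unimodular and free of rank one over
\[
\Z_5[\sqrt{-5},\sqrt{-15}]=\Z_5+\p\OO_{E_\p}.
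\]
If we identify it with this order, then $\Lambda=\p\OO_{E_\p}$ and $I=\F_5\subset\F_{25}$. Theorem \ref{CM} gives $\sigma=2-1$, as it should.
\end{exm}

\begin{exm}\label{all values}
Let $p\ge5$ and $1\le f\le5$. Let $E$ be a $CM$ field of degree $2f$ in which $p$ is inert. Choose $\delta\in F$ which has valuation $1$ at $p$ and is positive at exactly one real place. The form $\mathrm{Tr}_{E/\Q}(\delta x\overline y)$ on $E$ has signature $(2,2f-2)$. An eigenline of $E$ above that place defines a Hodge structure of $K3$ type with $CM$ by $E$. Here $\Lambda=\OO_{E_\p}$, and $p^{-1}\Lambda/\Lambda$ is a quadratic space of dimension $2f$ over $\F_p$. It has a totally isotropic subspace $I$ of each dimension $j\le f-1$.

Choose an even lattice $T\subset E$ whose completion at $p$ is the inverse image of $I$. By \cite[Corollary 2.10]{Morrison} and the surjectivity of the period map, $T$ with this Hodge structure is the transcendental lattice of a $K3$ surface of Picard number at least $12$. This $CM$ surface has potential good reduction above $p$ by Matsumoto's theorem (\cite[Theorem 6.3]{Matsumoto} and its proof; see \cite[Remark 1.7]{Ito}). The Artin invariant of its reduction is $f-j$. So every value from $1$ to $f$ occurs for a single rational Hodge structure.
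\end{exm}

\begin{exm}\label{threshold}
In Corollary \ref{explicit}, suppose that $c_2$ is a unit. Then $\sigma=2$ if
\[
v(c_1)\ge\frac{p^2-p}{p^2+1},
\]
and $\sigma=1$ otherwise. The Hodge--Tate line modulo $\m$ detects only whether $v(c_1)>0$.
\end{exm}

\end{document}
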